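\documentclass[reqno, a4paper]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MV}{\mathsf{MV}}
\newcommand{\inj}{\mathrm{in}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Separable MV-algebras and totally ordered groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\it Mathematics Subject Classification.}
Primary: 06D35. Secondary: 06F20, 18B50}
\keywords{MV-algebra, separable algebra, codiagonal, lexicographic product,
lattice-ordered Abelian group}

\begin{document}

\begin{abstract}
Marra and Menni proved that the separable MV-algebras are the finite products
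of subalgebras of $[0,1]\cap\Q$. We give a short, elementary proof.
Separability forces distinct homomorphisms into a totally ordered algebra to
stay uniformly apart on a fixed finite set. Finiteness then follows from the
pigeonhole principle, and rationality from an infinitesimal perturbation.
Besides basic facts about ideals and Boolean elements, the proof relies only on
Chang's representation results of 1959.
\end{abstract}

\maketitle

\section{Introduction}\label{s:introduction}

Over a field, the commutative separable algebras are the finite products of
finite separable extensions \cite[Corollary~4.5.8]{Ford}. Marra and Menni found
the corresponding structure theorem for MV-algebras \cite[Theorem~10.1]{MM}: the
separable ones are the finite products of \emph{rational algebras}, that is, of
algebras isomorphic to subalgebras of $[0,1]\cap\Q$. This note gives a direct
proof of their result (Theorem~\ref{t:main}). We work with MV-algebras
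throughout; the version for lattice-groups is deduced in
Appendix~\ref{a:groups}.

The definition of separability comes from the theory of extensive categories
\cite{CLW}, where an object is called decidable when its diagonal is a coproduct
injection. An MV-algebra is separable when it is decidable in the opposite of
the category $\MV$ of MV-algebras. In algebraic terms, $A$ is \emph{separable}
if its codiagonal $\nabla$ is one leg of a product diagram
\[
A\xleftarrow{\ \nabla\ }A+A\longrightarrow B
\]
for some MV-algebra $B$.\footnote{The spans displayed in
\cite[Sections~1 and~10]{MM} have $A$ in place of $B$. This is a misprint: the
definition they spell out, \cite[Definition~4.2]{MM}, allows any complement, and
for $A=\{0,1\}$ the algebra $B$ is trivial.}

The proof in \cite{MM}, the only earlier one we know of, has three parts. The
first is a decomposition result for decidable objects in extensive categories.
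The second identifies the non-trivial subterminal objects of $\MV^{\rm op}$ with
the rational algebras. It uses the amalgamation and congruence extension
properties, H\"older's Theorem, and two computations of coproducts by Mundici
\cite[Propositions~7.2 and~7.3]{MundiciAdvanced}. The third shows that the Pierce
functor, which takes an algebra to its Boolean elements, preserves coproducts.
It uses prime and maximal spectra, the Cignoli--Dubuc--Mundici adjunction, and
the preservation of products by $\pi_0$ on compact Hausdorff spaces.

We replace all three parts by one inequality. If $A$ is separable, there are
$a_1,\ldots,a_n\in A$ such that any two distinct homomorphisms $f,g$ from $A$ to
an interval $[0,u]$ of a totally ordered Abelian group satisfy
\[
|fa_1-ga_1|+\cdots+|fa_n-ga_n|\geq u.
\]
So there is room for only finitely many homomorphisms $A\to[0,1]$. Moreover, no
homomorphism $A\to[0,u]$ can be moved by an infinitesimal amount, and this
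forces its values to be rational multiples of $u$.

The strategy is adapted from the classical theory of separable algebras over
rings, for which see \cite{Ford}. There, the kernel of multiplication is
generated by the elements $a\otimes1-1\otimes a$, finiteness is extracted from a
finite expression for the separability idempotent, and homomorphisms have no
non-trivial deformations over the dual numbers. In our setting a lexicographic
product with $\Q$, a standard construction for ordered groups, takes the place
of the dual numbers. Auxiliary facts that are already known are credited where
they occur. No result of \cite{MM} is used.

Section~\ref{s:chains} lists what we assume about MV-algebras. The inequality
above is proved in Section~\ref{s:kernel}, and its two consequences in
Section~\ref{s:points}. Section~\ref{s:rational} treats finite products of
rational algebras, and shows that they are separable. Section~\ref{s:main}
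assembles the theorem.

\section{MV-algebras and chains}\label{s:chains}

This section fixes notation. Everything in it can be found in
\cite[Chapters~1 and~2]{CDM}.

An MV-algebra $(A,\oplus,\neg,0)$ has term-definable lattice operations, with
bottom $0$ and top $1\coloneqq\neg0$. It is \emph{trivial} if $0=1$; the trivial
algebra is the empty product. The \emph{distance}
\[
d(x,y)\coloneqq\neg(\neg x\oplus y)\oplus\neg(\neg y\oplus x)
\]
vanishes exactly when $x=y$. An \emph{ideal} is a lower set that contains $0$
and is closed under $\oplus$. The ideal generated by a non-empty set $S$
consists of the elements lying below some $s_1\oplus\cdots\oplus s_n$, with
$n\geq1$ and $s_k\in S$ not necessarily distinct. Ideals correspond bijectively
to congruences, a homomorphism $h$ identifying $x$ and $y$ exactly when $d(x,y)$
belongs to the ideal $\ker h\coloneqq h^{-1}[\{0\}]$.

An element $b$ is \emph{Boolean} if $b\oplus b=b$ or, equivalently, if
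$b\wedge\neg b=0$. It then generates the ideal
$\langle b\rangle=\{x\mid x\leq b\}$. Boolean elements form a subalgebra, and are
preserved by homomorphisms. By a \emph{chain} we mean a non-trivial totally
ordered MV-algebra. The only Boolean elements of a chain are $0$ and $1$.

Given a totally ordered Abelian group $T$ and $u>0$ in $T$, the interval $[0,u]$
is a chain $\Gamma(T,u)$ under $x\oplus y\coloneqq\min(x+y,u)$ and
$\neg x\coloneqq u-x$. Its order is that of $T$, and its distance is $|x-y|$. In
particular, $[0,1]=\Gamma(\R,1)$. An order-preserving group homomorphism
$T\to T'$ that sends $u$ to $u'>0$ restricts to a homomorphism
$\Gamma(T,u)\to\Gamma(T',u')$.

\begin{lemma}[Chang \cite{Chang}]\label{l:chang}
Every MV-algebra embeds in a product of chains. Every chain is isomorphic to
$\Gamma(T,u)$ for some totally ordered Abelian group $T$ and some $u>0$ in $T$.
\end{lemma}

\section{The kernel of the codiagonal}\label{s:kernel}

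In this section we describe $\ker\nabla$ in two ways, and obtain the inequality
by comparing them. Let $\inj_0,\inj_1\colon A\to A+A$ be the coproduct
injections, so that $\nabla\inj_0=\nabla\inj_1=\mathrm{id}_A$. For $a\in A$ put
\[
\delta a\coloneqq d(\inj_0a,\inj_1a)\in A+A.
\]
The first description is an instance of the familiar correspondence between
direct factors and Boolean elements; cf.\ \cite[Section~6.4]{CDM} and
\cite[Lemma~5.4]{MM}.

\begin{lemma}\label{l:boolean}
An MV-algebra $A$ is separable if, and only if, $\ker\nabla=\langle e\rangle$ for
some Boolean element $e\in A+A$.
\end{lemma}
\begin{proof}
Write $D\coloneqq A+A$. If $\nabla$ is the first projection of
$D\cong A\times B$, take $e=(0,1)$. Conversely, given $e$, consider the canonical
map $D\to D/\langle e\rangle\times D/\langle\neg e\rangle$. It is injective
because $e\wedge\neg e=0$. It sends $e$ to $(0,1)$, hence
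$(x\wedge\neg e)\vee(y\wedge e)$ to
$(x/\langle e\rangle,y/\langle\neg e\rangle)$, so it is surjective. Its first
component may be identified with $\nabla$, which is onto with kernel
$\langle e\rangle$.
\end{proof}

\begin{lemma}\label{l:generators}
For any MV-algebra $A$, the ideal $\ker\nabla$ is generated by
$\{\delta a\mid a\in A\}$.
\end{lemma}
\begin{proof}
Let $I$ be the ideal generated by this set, and $q$ the quotient map by $I$.
Since $\nabla\delta a=d(a,a)=0$, we have $I\subseteq\ker\nabla$. Since
$q\delta a=0$ for all $a$, we have $q\,\inj_0=q\,\inj_1$. Therefore $q$ and
$q\,\inj_0\nabla$ have the same composite with each injection, and so are equal.
Thus $\ker\nabla\subseteq\ker q=I$.
\end{proof}

\begin{prop}\label{p:gap}
Let $A$ be separable. There are $n\geq1$ and $a_1,\ldots,a_n\in A$ such that, for
every chain $\Gamma(T,u)$ and all homomorphisms $f,g\colon A\to\Gamma(T,u)$,
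\[
\sum_{k=1}^n|fa_k-ga_k|<u\quad\text{implies}\quad f=g.
\]
\end{prop}
\begin{proof}
Take $e$ as in Lemma~\ref{l:boolean}. By Lemma~\ref{l:generators} there are
$a_1,\ldots,a_n\in A$ such that
\[
\delta a\leq e\leq\delta a_1\oplus\cdots\oplus\delta a_n
\qquad\text{for all }a\in A.
\]
Let $h\colon A+A\to\Gamma(T,u)$ be given by $h\,\inj_0=f$ and $h\,\inj_1=g$, so
that $h\delta a=|fa-ga|$. If the sum in the statement is less than $u$, the
right-hand inequality gives $he<u$. As $he$ is a Boolean element of a chain,
$he=0$. The left-hand inequality now gives $fa=ga$ for all $a$.
\end{proof}

\section{Homomorphisms from separable algebras to chains}\label{s:points}

We apply Proposition~\ref{p:gap} twice, first to the real numbers and then to a
lexicographic product. In both proofs $a_1,\ldots,a_n$ are the elements it
provides.

\begin{lemma}\label{l:finite}
If $A$ is separable, there are only finitely many homomorphisms $A\to[0,1]$.
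\end{lemma}
\begin{proof}
Assign to $f\colon A\to[0,1]$ the tuple of integer parts
\[
\bigl(\lfloor n\cdot fa_1\rfloor,\ldots,\lfloor n\cdot fa_n\rfloor\bigr)
\in\{0,\ldots,n\}^n.
\]
If $f$ and $g$ have the same tuple then $|fa_k-ga_k|<1/n$ for each $k$, so $f=g$
by Proposition~\ref{p:gap}.
\end{proof}

\begin{lemma}\label{l:rational}
If $A$ is separable, the image of any homomorphism $p$ from $A$ to a chain is a
rational algebra.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:chang} we may take the chain to be $\Gamma(T,u)$. Being
torsion-free, $T$ is a subgroup of the rational vector space
$V\coloneqq\Q\otimes_{\Z}T$. Suppose that $pa\notin\Q u$ for some $a\in A$, and
choose a linear map $\lambda\colon V\to\Q$ with $\lambda u=0$ and
$\lambda pa\neq0$.

Order the group $T\times\Q$ lexicographically: $(t,r)>0$ when $t>0$, or when
$t=0$ and $r>0$. Both $t\mapsto(t,0)$ and $t\mapsto(t,\lambda t)$ are
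order-preserving group homomorphisms $T\to T\times\Q$ that send $u$ to $(u,0)$.
We therefore have homomorphisms
\[
f,g\colon A\longrightarrow\Gamma(T\times\Q,(u,0)),\qquad
fx\coloneqq(px,0),\quad gx\coloneqq(px,\lambda px).
\]
They differ at $a$, and yet
\[
\sum_{k=1}^n|fa_k-ga_k|=\Bigl(0,\ \sum_{k=1}^n|\lambda pa_k|\Bigr)<(u,0),
\]
contrary to Proposition~\ref{p:gap}.

Hence $p[A]\subseteq T\cap\Q u$. The map $ru\mapsto r$ is an order-preserving
embedding of the group $T\cap\Q u$ in $\Q$ that sends $u$ to $1$. It restricts to
an embedding of $p[A]$ in $[0,1]\cap\Q$.
\end{proof}

\section{Finite products of rational algebras}\label{s:rational}

Here we show how to recognise finite products of rational algebras, and check
that they are separable. The first lemma is a well-known special case of the
Chinese Remainder Theorem.

\begin{lemma}\label{l:crt}
An MV-algebra $A$ that embeds in a finite power of $[0,1]\cap\Q$ is isomorphic to
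a finite product of rational algebras.
\end{lemma}
\begin{proof}
Choose an embedding $h=(h_1,\ldots,h_m)\colon A\to([0,1]\cap\Q)^m$ with $m\geq0$
as small as possible. By minimality, for each $k$ there is $c_k\neq0$ with
$h_lc_k=0$ for all $l\neq k$. Then $h_kc_k>0$. So a sufficiently long sum
$b_k\coloneqq c_k\oplus\cdots\oplus c_k$ satisfies $h_kb_k=1$, and $h_lb_k=0$ for
$l\neq k$. For any $x_1,\ldots,x_m\in A$, the map $h$ sends
$\bigvee_k(x_k\wedge b_k)$ to $(h_1x_1,\ldots,h_mx_m)$. Hence
$h[A]=h_1[A]\times\cdots\times h_m[A]$.
\end{proof}

The next lemma is also known, as it follows from
\cite[Proposition~7.2]{MundiciAdvanced}. We prove it by the usual doubling
argument that shows a bounded additive map to be zero.

\begin{lemma}\label{l:rigid}
There is at most one homomorphism from a rational algebra to a given chain.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:chang} it suffices to consider $f,g\colon R\to\Gamma(T,u)$, with
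$R$ a subalgebra of $[0,1]\cap\Q$. As $R$ is the union of its finite subalgebras
$R\cap\frac1N\Z$, $N\geq1$, we may assume $R$ finite. Choose $x\in R$ maximising
$|fx-gx|$. This quantity is the same for $\neg x$, so we may assume
$x\leq\neg x$. Then $fx\leq u-fx$, whence $f(x\oplus x)=2fx$; likewise
$g(x\oplus x)=2gx$. By maximality $2|fx-gx|\leq|fx-gx|$. So the maximum is $0$,
and $f=g$.
\end{proof}

\begin{prop}\label{p:converse}
Any finite product $A=R_1\times\cdots\times R_m$ of rational algebras is
separable.
\end{prop}
\begin{proof}
Let $b_k\in A$ have $1$ in position $k$ and $0$ elsewhere, and put
\[
e\coloneqq\delta b_1\vee\cdots\vee\delta b_m\in\ker\nabla
\]
(so $e=0$ if $m=0$). This element is Boolean because each $b_k$ is. By
Lemmas~\ref{l:boolean} and~\ref{l:generators} it is enough to show that
$\delta a\leq e$ for all $a\in A$. By Lemma~\ref{l:chang} it is enough to show
that $h\delta a\leq he$ for every homomorphism $h$ from $A+A$ to a chain.

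If $he=1$ this is clear. Otherwise $he=0$, so $f\coloneqq h\,\inj_0$ and
$g\coloneqq h\,\inj_1$ agree on every $b_k$. Since $\bigvee_kb_k=1$ and the
codomain is a chain, $fb_k=gb_k=1$ for some $k$. Then $f$ and $g$ vanish on
$\langle\neg b_k\rangle$, the kernel of the projection $A\to R_k$, so both factor
through that projection. By Lemma~\ref{l:rigid}, $f=g$; that is, $h\delta a=0$
for all $a$.
\end{proof}

\section{Main result, and concluding remarks}\label{s:main}

\begin{theorem}[Marra and Menni]\label{t:main}
The following conditions on an MV-algebra $A$ are equivalent.
\begin{enumerate}
\item $A$ is separable.
\item $A\cong R_1\times\cdots\times R_m$ for some $m\geq0$ and some subalgebras
$R_1,\ldots,R_m$ of $[0,1]\cap\Q$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $A$ be separable. By Lemma~\ref{l:chang}, homomorphisms to chains distinguish
the elements of $A$. By Lemma~\ref{l:rational}, so do homomorphisms to
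$[0,1]\cap\Q$. There are finitely many of these by Lemma~\ref{l:finite}, so $A$
embeds in a finite power of $[0,1]\cap\Q$, and Lemma~\ref{l:crt} applies. The
converse is Proposition~\ref{p:converse}.
\end{proof}

\begin{remark}
The description of subterminal objects in \cite[Theorem~6.9]{MM} is now a
consequence of the theorem: a non-trivial $A$ is rational if, and only if,
$\{0,1\}\to A$ is epic. Indeed, $\{0,1\}$ being initial, the latter condition
says that any two parallel homomorphisms out of $A$ coincide. Rational algebras
have this property by Lemmas~\ref{l:chang} and~\ref{l:rigid}. If $A$ has it, then
$\inj_0=\inj_1$, so $A$ is separable by Lemmas~\ref{l:boolean}
and~\ref{l:generators}, with $e=0$. The $m$ projections in
Theorem~\ref{t:main} are distinct homomorphisms $A\to[0,1]$, whence $m=1$.
\end{remark}

\begin{remark}
The preservation of arbitrary coproducts by the Pierce functor
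\cite[Theorem~9.9]{MM} is of interest in its own right. The argument above does
not reprove it; it shows that the structure theorem does not depend on it.
\end{remark}

\appendix
\section{The theorem for unital lattice-groups}\label{a:groups}

Consider the category of lattice-ordered Abelian groups with a distinguished
strong order unit, and of lattice-group homomorphisms that preserve the unit.
Mundici's theorem \cite{Mundici86} states that the unit-interval functor $\Gamma$
is an equivalence from this category to $\MV$. As before, an object is separable
when its codiagonal is a product projection. We recover the form of the result
given in \cite[Appendix~A]{MM}.

\begin{theorem}
A unital lattice-ordered Abelian group is separable precisely when it is
isomorphic to a finite product of objects $(G,1)$, with $G$ a naturally ordered
subgroup of $\Q$ containing $1$.
\end{theorem}
\begin{proof}
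Equivalences preserve and reflect separability and finite products. So, by
Theorem~\ref{t:main}, it suffices to see that the algebras $\Gamma(G,1)$, for $G$
as in the statement, are exactly the subalgebras of $[0,1]\cap\Q$. Each
$\Gamma(G,1)$ is clearly such a subalgebra. Conversely, let $R$ be one, and let
$x,y\in R$. Then $-x=\neg x-1$, while $x+y$ equals $x\oplus y$ or
$1+\neg(\neg x\oplus\neg y)$. Hence $G\coloneqq R+\Z$ is a subgroup of $\Q$, and
$G\cap[0,1]=R$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{CLW}
A.~Carboni, S.~Lack, and R.~F.~C. Walters, \emph{Introduction to extensive and
distributive categories}, J. Pure Appl. Algebra \textbf{84} (1993), 145--158.

\bibitem{Chang}
C.~C. Chang, \emph{A new proof of the completeness of the {\L}ukasiewicz axioms},
Trans. Amer. Math. Soc. \textbf{93} (1959), 74--80.

\bibitem{CDM}
R.~L.~O. Cignoli, I.~M.~L. D'Ottaviano, and D.~Mundici, \emph{Algebraic
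foundations of many-valued reasoning}, Trends in Logic, vol.~7, Kluwer,
Dordrecht, 2000.

\bibitem{Ford}
T.~J. Ford, \emph{Separable algebras}, Graduate Studies in Mathematics, vol.~183,
American Mathematical Society, Providence, RI, 2017.

\bibitem{MM}
V.~Marra and M.~Menni, \emph{Separable MV-algebras and lattice-groups},
arXiv:2307.03978, July 2023.

\bibitem{Mundici86}
D.~Mundici, \emph{Interpretation of AF $C^*$-algebras in {\L}ukasiewicz
sentential calculus}, J. Funct. Anal. \textbf{65} (1986), 15--63.

\bibitem{MundiciAdvanced}
D.~Mundici, \emph{Advanced {\L}ukasiewicz calculus and MV-algebras}, Trends in
Logic, vol.~35, Springer, Dordrecht, 2011.

\end{thebibliography}

\end{document}
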